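\documentclass{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}

\newcommand{\NSPACE}{\textsc{NSpace}}
\newcommand{\DSPACE}{\textsc{DSpace}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inverse}[1]{\overline{#1}}
\newcommand{\trans}[4]{#1 \xrightarrow{#2/#3} #4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathscr{G}}

\begin{document}

\begin{frontmatter}
\title{On the Complexity of the Word Problem for\\Solvable Automaton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the word problem for automaton groups reaches its maximal
complexity already among solvable groups. There is an automaton group of
derived length three whose word problem is $\PSPACE$-complete, and three is
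the least possible derived length. There is also an automaton group of derived
length at most four whose word problem is complete for non-deterministic
linear space under reductions of linear length. This matches the general upper
bound. The compressed word problem of the second group is
$\EXPSPACE$-complete, and some of its non-trivial elements act trivially on
all words up to a length that is exponential in their own length. The same
three statements hold for a solvable automaton group over three letters and
for an automaton group over two letters.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An invertible finite transducer defines a group of permutations of the words
over its alphabet. Such \emph{automaton groups} include Grigorchuk's group,
free groups and the lamplighter group, and all of them have a decidable word
problem. To see that a product of $n$ states is non-trivial, one can guess a
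word moved by it one letter at a time, keeping only $n$ states in memory.
Steinberg \cite{Steinberg} observed that this puts the word problem into
$\NSPACE(n)$ and asked whether it can be $\PSPACE$-complete.

D'Angeli, Rodaro and W\"achter \cite[Proposition~6]{DRW} proved that it can
for automaton semigroups and automaton-inverse semigroups, and also for
automaton groups if a rational constraint is added to the input. W\"achter and
Wei\ss{} \cite{WW} removed the constraint. They constructed an automaton group
over a binary alphabet with a $\PSPACE$-complete word problem and an
$\EXPSPACE$-complete compressed word problem. To our knowledge, this is the
strongest lower bound so far.

The method of \cite{WW} is to combine many local tests in a balanced iterated
commutator, as in Barrington's theorem \cite{Barrington}. Related uses of
commutators appear in \cite{BFLW,KW}. The nesting depth of the commutator grows
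with the input, and this has two consequences. First, the group cannot be
solvable, since in a solvable group all sufficiently deep balanced commutators
vanish. Second, a balanced commutator with $D$ entries has length at least
$D^2$, so a polynomial gap remains between the resulting lower bound and
Steinberg's algorithm.

In this paper, we remove both restrictions. We construct a \emph{solvable
automaton group of derived length three with a $\PSPACE$-complete word
problem} (Proposition~\ref{prop:three}). The derived length is optimal because
finitely generated metabelian groups have their word problem in logarithmic
space. With one more step in the derived series, we obtain an \emph{automaton
group whose word problem is $\NSPACE(n)$-complete under reductions of linear
length} and whose compressed word problem is $\EXPSPACE$-complete
(Proposition~\ref{prop:linear}). This second result also holds over three
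letters for a solvable group, and over two letters if we do not ask for
solvability (Proposition~\ref{prop:alphabet}).

It follows unconditionally that the space bound of Steinberg's algorithm is
optimal up to a constant factor. It also follows that the word problems of all
automaton groups are in deterministic linear space if and only if all
context-sensitive languages are. Finally, we consider Cain's question
\cite[Open problem~3.6]{Cain} on the length of a shortest word that
distinguishes two elements. An exponential lower bound was given in
\cite[Proposition~4]{DRW} using a non-invertible automaton. We obtain one for
groups (Proposition~\ref{prop:consequences}).

Two ideas in our construction come from \cite{DRW}: tape cells are selected by
binary counters inside the input word, and failed checks are added up in a
further counter. (For a different problem on finite permutation groups, Lohrey
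and Thumm \cite{LT} also accumulate failed tests in a sum.) The difficulty is
that the initial value and the length of this further counter are arbitrary.
In \cite{DRW}, they are fixed by the rational constraint. We give two ways of
testing that no check has failed which work for all values and lengths. The
first one evaluates the polynomial $\prod_{g=1}^{n}(X+Y^g)$ in an abelian
normal subgroup. The second one uses a commutator as a conjunction, as in
\cite{WW}, but only once.

Outside the class of automaton groups, derived length three is a known
threshold. Kharlampovich \cite{Kharlampovich} found a finitely presented group
of derived length three with an undecidable word problem, and Kharlampovich,
Myasnikov and Sapir \cite{KMS} found residually finite ones with arbitrarily
hard word problems. Like our first group, these are extensions of an elementary
abelian group by a metabelian group. Finite-state representations of iterated
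wreath products of abelian groups, with intransitive actions on the alphabet,
are studied in \cite{DSS,DOS}. Our automata are intransitive as well.

\section{Preliminaries}

\paragraph{Fundamentals}
We write $\Sigma^*$ for the set of finite words over an alphabet $\Sigma$,
$\varepsilon$ for the empty word and $\inverse{g}$ for the inverse of a group
element $g$. A group is \emph{solvable of derived length at most $d$} if the
$d$-th term of its derived series is trivial. For $d = 2$, it is called
\emph{metabelian}.

\paragraph{Complexity}
All reductions are many-one reductions computable in logarithmic space. A
reduction is \emph{linear} if it maps inputs of length $n$ to outputs of length
$O(n)$. The class $\NSPACE(n)$ consists of the languages accepted in
non-deterministic space $O(n)$, that is, of the context-sensitive languages
\cite{Kuroda}. Like $\PSPACE$ and $\EXPSPACE$, it is closed under
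complementation \cite{Immerman,Szelepcsenyi}. For each of these classes, it is
therefore enough to prove hardness of the complement of a problem.

\paragraph{Automaton Groups}
We follow the notation of \cite{DRW}. A \emph{$\G$-automaton}
$\T = (Q, \Sigma, \delta)$ has a finite set $Q$ of states and, for every
$q \in Q$ and $a \in \Sigma$, exactly one transition $\trans{q}{a}{b}{p}$, where
$a \mapsto b$ is required to be a permutation of $\Sigma$ for each $q$. The
rules $q \circ \varepsilon = \varepsilon$ and $q \circ au = b\,(p \circ u)$
define a permutation of $\Sigma^*$ for every state. These permutations
generate the \emph{automaton group} $\G(\T)$. A \emph{state sequence} is a word
over $Q \cup \inverse{Q}$, and its rightmost letter acts first. We say that a
state sequence $\bm{q}$ \emph{moves} $u$ if $\bm{q} \circ u \neq u$.

\paragraph{Triangular Automata}
Let $\Sigma_d = \{ 0_i, 1_i \mid 1 \leq i \leq d \}$. The letters $0_i$ and
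$1_i$ have \emph{type} $i$, and the \emph{pattern} of a word is the sequence of
the types of its letters. For $i \in \{1, 2\}$, a \emph{register of type $i$}
in a word is a maximal non-empty factor consisting of letters of type $i$. For
$i \geq 3$, each single letter of type $i$ is a register. We identify a
register of length $k$ with an element of $\Z/2^k\Z$ by reading it in binary,
least significant digit first.

The words with a given pattern then form a set $X_1 \times \dots \times X_d$,
where the abelian group $X_i$ is the direct product of the cyclic groups
belonging to the registers of type $i$. We call a $\G$-automaton over
$\Sigma_d$ \emph{triangular} if every state preserves patterns and acts on the
words of each pattern by a map
\begin{equation}\label{eq:triangular}
  (x_1, \dots, x_d) \mapsto
  \bigl(x_1 + \eta_1,\; x_2 + \eta_2(x_1),\; \dots,\;
        x_d + \eta_d(x_1, \dots, x_{d-1})\bigr).
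\end{equation}
The functions $\eta_i$ may depend on the state and on the pattern.

\begin{prop}\label{prop:triangular}
A triangular automaton over $\Sigma_d$ generates a solvable group of derived
length at most $d$.
\end{prop}
\begin{proof}
Fix a pattern. The maps \eqref{eq:triangular} form a group $N_0$, the iterated
permutational wreath product of the $X_i$. Let $N_i$ consist of the maps with
$\eta_1 = \dots = \eta_i = 0$. The elements of $N_{i-1}$ fix the first $i-1$
coordinates. Thus, taking $\eta_i$ is a homomorphism from $N_{i-1}$ to the
abelian group of all functions $X_1 \times \dots \times X_{i-1} \to X_i$, and
its kernel is $N_i$. As $N_d$ is trivial, $N_0$ has derived length at most $d$.
The automaton group embeds into the direct product of the groups $N_0$ over all
patterns.
\end{proof}

\paragraph{Rewriting Systems}
A \emph{rewriting system} $(\Gamma, R, F)$ consists of an alphabet $\Gamma$, a
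finite set $R$ of rules $bc \to b'c'$ with $b, c, b', c' \in \Gamma$, and a set
$F \subseteq \Gamma$. A \emph{step} replaces one occurrence of the left side of
a rule by its right side. A word $w \in \Gamma^*$ is \emph{accepted in $\ell$
steps} if some sequence of $\ell$ steps turns it into a word in $F^*$, and it is
\emph{accepted} if this holds for some $\ell$.

The next statement is a standard form of the existence of a universal linear
bounded automaton (compare \cite{Kuroda,HH}). In it, a \emph{machine} is a
non-deterministic one-tape Turing machine whose tape symbols are $0$, $1$ and a
blank.

\begin{prop}\label{prop:rewriting}
There is a rewriting system $(\Gamma, R, F)$ with
$0, 1, \$, \triangleleft \in \Gamma$ and the following property. For every
machine $M$, there is a word $x_M \in \Gamma^*$ such that, for all
$v \in \{0,1\}^*$ and $S > |v|$, the word
\[
  w(M, v, S) = x_M \, v \, \$ \, 0^S \, {\triangleleft}
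\]
is accepted if and only if $M$ accepts $v$ using at most $S$ cells. If the word
is accepted in $\ell$ steps, then $M$ has such a computation with at most
$\ell$ steps.
\end{prop}
\begin{proof}
Let $U$ be a linear bounded automaton which, on the tape
${\triangleright} \langle M \rangle \$ v \$ 0^S {\triangleleft}$, simulates $M$
on $v$ step by step. It uses the block $0^S$ as the tape of $M$, marks the
current state of $M$ in the description $\langle M \rangle$, and rejects if the
block is too short. We may assume that $U$ moves its head in every step.

Let $\Gamma$ consist of the tape symbols of $U$ and of the pairs $(p,a)$ of a
state and a tape symbol. A transition from $p$ to $p'$ which overwrites $a$ by
$a'$ gives, for every tape symbol $b$, the rule $(p,a)\,b \to a'\,(p',b)$ if
the head moves to the right and the rule $b\,(p,a) \to (p',b)\,a'$ if it moves
to the left. Let $F$ consist of the tape symbols and the pairs with an
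accepting state, and let $x_M = (p_0, \triangleright) \langle M \rangle \$$ for
the initial state $p_0$. The sequences of steps starting in $w(M,v,S)$ are
exactly the computations of $U$.
\end{proof}

We fix this system for the rest of the paper and number its rules
$r_1, \dots, r_{|R|}$. After a block encoding of its alphabet, a language in
$\NSPACE(n)$, $\PSPACE$ or $\EXPSPACE$ is accepted by a machine in space
$S = c|v| + c$, $S = p(|v|)$ or $S = 2^{p(|v|)}$, respectively, for a constant
$c$ or a polynomial $p$. Hence, the set of accepted words is
$\NSPACE(n)$-hard under linear reductions and $\PSPACE$-hard.

\section{Complexity of the Word Problem}

\paragraph{Word Problems}
The \emph{word problem} of an automaton group is the following problem.
\begin{center}
\begin{tabular}{ll}
\textbf{Constant:} & a $\G$-automaton $\T$\\
\textbf{Input:} & a state sequence $\bm{q}$\\
\textbf{Question:} & is $\bm{q} = 1$ in $\G(\T)$?
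\end{tabular}
\end{center}
In the \emph{compressed word problem}, $\bm{q}$ is given by a straight-line
program, that is, by a context-free grammar generating only this word.

\subsection{Upper Bounds}

We collect the known upper bounds against which our results are measured.

\begin{prop}\label{prop:upper}
\leavevmode
\begin{enumerate}
\item Every automaton group has its word problem in $\NSPACE(n)$ and its
compressed word problem in $\EXPSPACE$. A non-trivial state sequence of length
$n$ moves a word of length at most $(2|Q|)^n$.
\item Every finitely generated metabelian group has its word problem in
$\DSPACE(\log)$. In particular, this problem is not $\PSPACE$-hard.
\end{enumerate}
\end{prop}
\begin{proof}
The bound $\NSPACE(n)$ is from \cite{Steinberg}; see also
\cite[Proposition~3]{DRW}. The bound for the compressed problem follows by
decompression. A state sequence of length $n$ acts as a state of a product
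automaton with $(2|Q|)^n$ states, and the run on a shortest moved word reads
each of its letters in a different state.

A finitely generated metabelian group embeds into a finite direct product of
linear groups over fields \cite{Wehrfritz}, and finitely generated linear
groups have their word problem in logarithmic space \cite{LZ,Simon}. By the
space hierarchy theorem, no problem in logarithmic space is $\PSPACE$-hard.
\end{proof}

\subsection{Lower Bounds}

We define two automata $\T_3$ and $\T_4$ over $\Sigma_3$ and $\Sigma_4$
simultaneously, so let $d \in \{3, 4\}$. We call the registers of type $1$
\emph{addresses}. The first register of type $2$ in a word, if there is one, is
its \emph{tally}.

\paragraph{Programs}
An \emph{instruction} is a non-empty word of letters of type $1$, its address,
followed by $j$ letters of type $3$ for some $1 \leq j \leq |R|$. Its
\emph{rule} is $r_j$. A \emph{program} is a possibly empty concatenation of
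instructions. The factorization of a program into instructions is unique.

Let $\#$ be a symbol outside $\Gamma$. A \emph{cell} stores one symbol of
$\Gamma \cup \{\#\}$ and executes the instructions of a program from left to
right. On an instruction with the rule $bc \to b'c'$, it behaves as follows.
\begin{itemize}
\item If the address has the value $1$, the stored symbol must be $b$, and it is
replaced by $b'$.
\item If the address has the value $0$, the stored symbol must be $c$, and it is
replaced by $c'$.
\item For all other addresses, nothing happens.
\end{itemize}
The cell \emph{succeeds} if none of these requirements is violated and the
symbol stored at the end is in $F \cup \{\#\}$. For
$\gamma \in \Gamma \cup \{\#\}$, let $L_\gamma$ be the set of programs on which
a cell initially storing $\gamma$ succeeds.

The addresses with the values $0$ and $1$ are the words in $0_1 0_1^*$ and in
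$1_1 0_1^*$, so $L_\gamma$ is regular. Let $\mathcal{A}_\gamma$ be its minimal
complete deterministic acceptor over $\Sigma_d \setminus \{0_2, 1_2\}$ and let
$q_\gamma$ be the initial state. For $i \geq 3$, exchanging $0_i$ and $1_i$ at
any position does not affect membership in $L_\gamma$. By minimality, these two
letters have the same transitions in $\mathcal{A}_\gamma$.

\paragraph{The Automata}
The automaton $\T_d$ has the states $\id, s, s', t, t', z_3, z_3'$, the states
of the (disjoint) acceptors $\mathcal{A}_\gamma$ and, if $d = 4$, the states
$z_4, z_4', z_4''$. Its transitions are the following, where $3 \leq i \leq d$
and the last line is only present for $d = 4$.
\[
\begin{array}{lll}
\trans{s}{0_1}{1_1}{s} & \trans{s}{1_1}{0_1}{s'} &
  \trans{s}{a}{a}{s} \text{ ($a$ not of type $1$)}\\[0.8ex]
\trans{s'}{0_1}{0_1}{s'} & \trans{s'}{1_1}{1_1}{s'} &
  \trans{s'}{a}{a}{s} \text{ ($a$ not of type $1$)}\\[0.8ex]
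\trans{t}{0_2}{1_2}{\id} & \trans{t}{1_2}{0_2}{t'} &
  \trans{t}{a}{a}{t} \text{ ($a$ not of type $2$)}\\[0.8ex]
\trans{t'}{0_2}{1_2}{\id} & \trans{t'}{1_2}{0_2}{t'} & \\[0.8ex]
\trans{z_i}{0_2}{0_2}{z_i'} & \trans{z_i'}{0_2}{0_2}{z_i'} &
  \trans{z_i}{a}{a}{z_i} \text{ ($a$ not of type $2$)}\\[0.8ex]
\trans{z_3'}{0_3}{1_3}{\id} & \trans{z_3'}{1_3}{0_3}{\id} & \\[0.8ex]
\trans{z_4'}{1_3}{1_3}{z_4''} & \trans{z_4''}{0_4}{1_4}{\id} &
  \trans{z_4''}{1_4}{0_4}{\id}
\end{array}
\]
Every $a$-transition from $p$ to $p'$ in an acceptor $\mathcal{A}_\gamma$
becomes a transition $\trans{p}{a}{a}{p'}$. Every non-final state $p$ of an
acceptor also gets the transitions $\trans{p}{0_2}{1_2}{\id}$ and
$\trans{p}{1_2}{0_2}{t'}$. All transitions that are still missing have the form
$\trans{q}{a}{a}{\id}$. Each state permutes the letters, so $\T_d$ is a
$\G$-automaton.

The states that we use in the reductions act as follows, and they change
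nothing else.
\begin{itemize}
\item $s$ subtracts $1$ from every address.
\item $t$ adds $1$ to the tally.
\item $q_\gamma$ adds $1$ to the tally if the prefix in front of the tally is
not in $L_\gamma$.
\item $z_3$ toggles the letter directly after the tally if this letter has type
$3$ and the tally is $0$.
\item $z_4$ toggles the second letter after the tally if the tally is $0$ and
is directly followed by $1_3$ and a letter of type $4$.
\end{itemize}

\begin{prop}\label{prop:solvable}
The group $\G(\T_d)$ is solvable of derived length at most $d$.
\end{prop}
\begin{proof}
We check that $\T_d$ is triangular. All transitions preserve types. The state
$s$ subtracts $1$ from every address, and $s'$ does the same except for an
address at the very beginning of the word. The state $t$ adds $1$ to the tally,
and $t'$ does so only if the word begins with the tally. For these four states,
the amounts depend only on the pattern.

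A state of $\mathcal{A}_\gamma$ adds $0$ or $1$ to the tally. As the acceptor
does not distinguish $0_i$ from $1_i$ for $i \geq 3$, the amount depends only
on the pattern and the addresses. Each of $z_3, z_3'$ toggles at most one
letter, of type $3$, and each of $z_4, z_4', z_4''$ toggles at most one letter,
of type $4$. Whether and where this happens depends only on the pattern and on
letters of smaller type. Now apply Proposition~\ref{prop:triangular}.
\end{proof}

\paragraph{Counting Failures}
For $w \in \Gamma^*$, write $\# w \# = \gamma_0 \gamma_1 \dots \gamma_{n-1}$, so
that $n = |w| + 2$. For a word $u_0$ without letters of type $2$, let
\[
  f_w(u_0) = \bigl|\{\, 0 \leq i < n \mid
      s^i \circ u_0 \notin L_{\gamma_i} \,\}\bigr| \in \{0, 1, \dots, n\}.
\]
Thus, we run $n$ cells, where cell $i$ initially stores $\gamma_i$ and sees
every address decreased by $i$, and we count those that do not succeed. This
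number is computed by the state sequence
\[
  \bm{c}_w = \inverse{s}^{\,n} \, (s\, q_{\gamma_{n-1}}) \dots
             (s\, q_{\gamma_1}) (s\, q_{\gamma_0})
\]
of length $3n$. Indeed, when $q_{\gamma_i}$ is applied, every address has been
decreased exactly $i$ times, and all addresses are restored at the end. For a
word $u_0 \, y \, u_1$ with the tally $y$, we therefore have
\begin{equation}\label{eq:count}
  \bm{c}_w \circ u_0 \, y \, u_1 = u_0 \, \bigl(y + f_w(u_0)\bigr) \, u_1 ,
\end{equation}
where the sum is taken modulo $2^{|y|}$.

We have no control over the lengths of the addresses in an input word. A short
address selects several pairs of cells at once, but the next proof shows that
this does no harm.

\begin{prop}\label{prop:simulation}
A word $w \in \Gamma^*$ is accepted if and only if there is some $u_0$ with
$f_w(u_0) = 0$. For every such $u_0$, it is accepted in at most $n|u_0|$ steps.
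\end{prop}
\begin{proof}
Suppose that $w$ is accepted, and choose $k$ with $2^k \geq n$. Encode a step
which applies $r_j$ at the positions $i-1$ and $i$ of the word (including the
end markers) by the address $i$ of length $k$, followed by $0_3^j$. Let $u_0$
be the program that encodes an accepting sequence of steps. For
$0 \leq h < n$, we have $i - h \equiv 1 \pmod{2^k}$ exactly for $h = i-1$, and
$i - h \equiv 0 \pmod{2^k}$ exactly for $h = i$. Thus, each cell follows the
symbol at its own position, and all cells succeed.

Conversely, let $f_w(u_0) = 0$. Then $u_0$ is a program because $s$ preserves
patterns. Let the $n$ cells execute it simultaneously, and consider the word
formed by their stored symbols. Initially, this word is $\# w \#$. Since $\#$
occurs in no rule and all cells succeed, the cells $0$ and $n-1$ never see an
address with the value $0$ or $1$.

Consider an instruction with the rule $bc \to b'c'$ and an address
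$a \in \Z/2^k\Z$, where $k \geq 1$. The cells $i \equiv a - 1 \pmod{2^k}$ store
$b$ and change to $b'$. The cells $i \equiv a \pmod{2^k}$ store $c$ and change
to $c'$. All other cells keep their symbols. The two residue classes are
distinct, and neither contains $0$ or $n-1$. Therefore, the affected cells split
into disjoint pairs $(i-1, i)$ with $i \equiv a \pmod{2^k}$, all lying between
the end markers. The instruction thus performs at most $n$ rewriting steps.
There are at most $|u_0|$ instructions, and after the last one the word is in
$\# F^* \#$.
\end{proof}

It remains to find a state sequence that is non-trivial if and only if $f_w$
has a zero. The sequence $\bm{c}_w$ itself detects the opposite, namely a
failure. Our first solution uses only conjugates of $z_3$, which commute with
each other.

\begin{prop}\label{prop:three}
The automaton group $\G(\T_3)$ is solvable of derived length three, and its word
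problem is $\PSPACE$-complete. No finitely generated solvable group of smaller
derived length has a $\PSPACE$-hard word problem.
\end{prop}
\begin{proof}
By Propositions~\ref{prop:upper} and~\ref{prop:solvable}, we only have to prove
hardness. Let $w \in \Gamma^*$, $n = |w| + 2$ and $D = n(n+1)/2$. Define a set
$E \subseteq \{0, \dots, n\} \times \{0, \dots, D\}$ by
\[
  P(X, Y) = \prod_{g=1}^{n} (X + Y^g) = \sum_{(j,l) \in E} X^j Y^l
  \qquad \text{in } \F_2[X, Y],
\]
and let
\[
  \bm{p}_w = \prod_{(j,l) \in E}
     \inverse{\bm{c}_w^{\,j}\, t^l} \; z_3 \; \bm{c}_w^{\,j}\, t^l ,
\]
with the factors in lexicographic order. We claim that $\bm{p}_w \neq 1$ if and
only if $w$ is accepted.

\paragraph{The Action of $\bm{p}_w$}
Let $u \in \Sigma_3^*$. If $u$ has no tally, or if its tally is not directly
followed by a letter of type $3$, then $z_3$ fixes all words with the pattern of
$u$. Hence, $\bm{p}_w$ fixes $u$.

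Otherwise, write $u = u_0 \, y \, a \, u_1$, where $y$ is the tally and $a$ has
type $3$. Let $k = |y|$ and $f = f_w(u_0)$. By \eqref{eq:count}, the factor of
$\bm{p}_w$ belonging to $(j,l)$ toggles $a$ if
$y + jf + l \equiv 0 \pmod{2^k}$, does not toggle it otherwise, and leaves the
rest of the word unchanged. So $\bm{p}_w$ moves $u$ if and only if the number
of $(j,l) \in E$ with $jf + l \equiv -y \pmod{2^k}$ is odd. This number, modulo
$2$, is the coefficient of $Y^{-y}$ in
\begin{equation}\label{eq:poly}
  P(Y^f, Y) = \prod_{g=1}^{n} (Y^f + Y^g) \in \F_2[Y] / (Y^{2^k} - 1).
\end{equation}

If $w$ is not accepted, then $1 \leq f \leq n$ by
Proposition~\ref{prop:simulation}. The factor with $g = f$ in \eqref{eq:poly} is
zero, whatever $k$ is. Thus, $\bm{p}_w$ fixes every word.

If $w$ is accepted, choose $u_0$ with $f = 0$ and $k$ with $2^k > D$. The
polynomial $P(1, Y)$ has degree $D$ and constant term $1$. Thus, the coefficient
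of $Y^0$ in \eqref{eq:poly} is $1$, and $\bm{p}_w$ moves $u_0 \, 0_2^k \, 0_3$.
This proves the claim.

\paragraph{The Reduction}
The sequence $\bm{p}_w$ has $O(n^3)$ factors of length $O(n^2)$. To output it in
logarithmic space, it suffices to decide membership in $E$ in space
$O(\log n)$. Over $\Z$, the coefficients of $\prod_{g=1}^n (X + Y^g)$ are
non-negative and add up to $2^n$. For $B = 2^{n+1}$, the coefficient of
$X^j Y^l$ is therefore the digit at position $j(D+1) + l$ in the base $B$
expansion of
\[
  \prod_{g=1}^{n} \bigl(B^{D+1} + B^g\bigr).
\]
Its parity is one bit of this integer. The product of a list of binary integers
can be computed in logarithmic space \cite{CDL,HAB}. So $w \mapsto \bm{p}_w$
reduces the $\PSPACE$-hard set of accepted words to the complement of the word
problem.
\end{proof}

With letters of type $4$ available, a single commutator can replace the
polynomial, and the reduction becomes linear.

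\begin{prop}\label{prop:linear}
The automaton group $\G(\T_4)$ is solvable of derived length at most four. Its
word problem is $\NSPACE(n)$-complete under linear reductions and
$\PSPACE$-complete, and its compressed word problem is $\EXPSPACE$-complete.
\end{prop}
\begin{proof}
Again, only hardness remains to be shown. Let $w \in \Gamma^*$ and
$n = |w| + 2$, and let $m > n$ be a power of two. Define
\[
  \bm{a} = z_3 \, \inverse{t}^{\,m} \, z_3 \, t^m, \qquad
  \bm{b} = \inverse{\bm{c}_w} \, z_4 \, \bm{c}_w, \qquad
  \bm{r}_w = \inverse{\bm{a}} \, \inverse{\bm{b}} \, \bm{a} \, \bm{b}.
\]
We claim that $\bm{r}_w \neq 1$ if and only if $w$ is accepted.

\paragraph{The Action of $\bm{r}_w$}
Let $u \in \Sigma_4^*$. Unless $u$ has a tally which is directly followed by a
letter of type $3$ and a letter of type $4$, the state $z_4$ fixes all words
with the pattern of $u$. Then so do $\bm{b}$ and $\bm{r}_w$.

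Now let $u = u_0 \, y \, x_3 \, x'_4 \, u_1$, where $y$ is the tally and
$x, x' \in \{0, 1\}$. Let $k = |y|$ and $f = f_w(u_0)$. Both $\bm{a}$ and
$\bm{b}$ change at most the pair $(x, x') \in \F_2^2$. Consider the involutions
\[
  \alpha(x, x') = (x + 1, x') \qquad \text{and} \qquad
  \beta(x, x') = (x, x' + x),
\]
whose commutator is $(x, x') \mapsto (x, x' + 1)$. The sequence $\bm{a}$ acts as
$\alpha$ if exactly one of $y$ and $y + m$ is zero modulo $2^k$, and trivially
otherwise. By \eqref{eq:count}, $\bm{b}$ acts as $\beta$ if $y + f$ is zero
modulo $2^k$, and trivially otherwise. Hence, $\bm{r}_w$ moves $u$ if and only
if both conditions hold.

Suppose that they do. The first condition implies $m \not\equiv 0 \pmod{2^k}$
and thus $2^k > m$, as $m$ is a power of two. Together, the conditions give
$f \equiv 0$ or $f \equiv m \pmod{2^k}$. Since $0 \leq f \leq n < m < 2^k$, we
obtain
\begin{equation}\label{eq:moved}
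  f_w(u_0) = 0 \quad \text{whenever $\bm{r}_w$ moves $u$.}
\end{equation}
Conversely, if $f_w(u_0) = 0$, then both conditions hold for $2^k = 2m$ and
$y = 0$. The claim now follows from Proposition~\ref{prop:simulation}.

\paragraph{The Reductions}
If $m$ is the least power of two above $n$, then $m \leq 2n$ and
\begin{equation}\label{eq:length}
  |\bm{r}_w| = 2(2m + 2) + 2(6n + 1) \leq 20n + 6.
\end{equation}
The map $w \mapsto \bm{r}_w$ is computable in logarithmic space. It is therefore
a linear reduction from the set of accepted words to the complement of the word
problem, which proves the first two hardness statements.

For the third one, let $M$ accept a language of $\EXPSPACE$ in space
$S = 2^{p(|v|)}$, and let $w = w(M, v, S)$. By repeated squaring, we compute a
straight-line program for $w$ from $v$ in logarithmic space. The sequence
$\bm{c}_w$ is the concatenation of the images of the reversal of $\# w \#$ under
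the homomorphisms $\gamma \mapsto \inverse{s}$ and $\gamma \mapsto s\,q_\gamma$.
This gives straight-line programs for $\bm{c}_w$ and its inverse. We choose
$m = 2^e > n$ with $e$ polynomial in $|v|$ and generate $t^m$ and its inverse by
repeated squaring as well. Together, these form a straight-line program for
$\bm{r}_w$.
\end{proof}

The automata $\T_3$ and $\T_4$ have six and eight letters. We can reduce this to
three letters at the cost of one step in the derived series, and to two letters
if we no longer require solvability.

\begin{prop}\label{prop:alphabet}
\leavevmode
\begin{enumerate}
\item For $d \in \{3, 4\}$, there is a $\G$-automaton $\T_d'$ over three letters
such that $\G(\T_d')$ contains $\G(\T_d)$ and is solvable of derived length at
most $d + 1$.
\item There is a $\G$-automaton $\T_4''$ over two letters such that
$\G(\T_4'')$ contains $\G(\T_4)$.
\end{enumerate}
The word problem of $\G(\T_3')$ is $\PSPACE$-complete, and all completeness
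statements of Proposition~\ref{prop:linear} hold for $\G(\T_4')$ and
$\G(\T_4'')$.
\end{prop}
\begin{proof}
Let $Q$ be the state set of $\T_d$. The automaton $\T_d'$ has the alphabet
$\{0, 1, \star\}$, the states $Q \times \{1, \dots, d\}$ and the transitions
\[
  \trans{(q, j)}{\star}{\star}{(q, \min\{j + 1, d\})}, \qquad
  \trans{(q, j)}{a}{b}{(p, 1)} \quad \text{if } \trans{q}{a_j}{b_j}{p}
  \text{ in } \T_d,
\]
where $a, b \in \{0, 1\}$. We decode a word $u$ over $\{0, 1, \star\}$ into a
word $\pi(u) \in \Sigma_d^*$ by giving each digit the type $\min\{i + 1, d\}$,
where $i$ is the number of stars directly in front of it, and deleting the
stars. The map $\pi$ is surjective, and $u$ is determined by $\pi(u)$ and the
positions of its stars. The state $(q, 1)$ preserves these positions and
satisfies $\pi((q, 1) \circ u) = q \circ \pi(u)$. Thus, $q \mapsto (q, 1)$
extends to an isomorphism from $\G(\T_d)$ onto a subgroup $H$ of $\G(\T_d')$.

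Every state of $\T_d'$ fixes the words $\star^i$. For each $i$, it acts on the
words $\star^i a u$ with $a \in \{0, 1\}$ by
\[
  \star^i \, a \, u \mapsto \star^i \, \sigma(a) \, (h_a \circ u)
\]
for a permutation $\sigma$ of $\{0, 1\}$ and some $h_0, h_1 \in H$. So
$\G(\T_d')$ embeds into a direct product of copies of $H \wr (\Z/2\Z)$, which has
derived length at most $d + 1$.

For $\T_4''$, let $\nu$ be a bijection from $\{1, 2, 3, 4\}$ to $\{0, 1\}^2$, and
encode the letter $a_j$ by the block $\nu(j)\,a$. The states are the pairs
$(q, v)$ with $q \in Q$ and a binary word $v$ of length at most two. The
transitions are
\[
  \trans{(q, v)}{a}{a}{(q, va)} \quad \text{for } |v| < 2, \qquad
  \trans{(q, \nu(j))}{a}{b}{(p, \varepsilon)} \quad \text{if }
  \trans{q}{a_j}{b_j}{p} \text{ in } \T_4.
\]
The state $(q, \varepsilon)$ acts like $q$ on the complete blocks of a binary
word and fixes an incomplete last block. Hence, $q \mapsto (q, \varepsilon)$
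extends to an embedding.

Both embeddings map states to states, so the hardness results carry over. The
upper bounds are those of Proposition~\ref{prop:upper}.
\end{proof}

Since the reduction in Proposition~\ref{prop:linear} is linear, it transfers
lower bounds with the loss of only a constant factor in the input length.

\begin{prop}\label{prop:consequences}
Let $\T$ be one of the automata $\T_4$, $\T_4'$ and $\T_4''$.
\begin{enumerate}
\item The word problem of $\G(\T)$ is not in $\NSPACE(g)$ for any
$g \in o(n)$.
\item It is in $\DSPACE(n)$ if and only if $\DSPACE(n) = \NSPACE(n)$.
\item There is a constant $c > 0$ such that, for all sufficiently large $N$,
some state sequence of length at most $N$ is non-trivial in $\G(\T)$ and fixes
all words of length less than $2^{cN}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that the word problem is accepted in space $g$, and let
$L \in \NSPACE(n)$. Composing with the linear reduction, and recomputing its
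output symbols when they are needed, we accept $L$ in space
$O(\log n + \max_{k \leq Cn + C} g(k))$ for a constant $C$. The resulting machine
is deterministic if the original one is. Together with
Proposition~\ref{prop:upper}, this proves the second statement. It also proves
the first one because, by the non-deterministic space hierarchy theorem (see
\cite{Immerman}), some language in $\NSPACE(n)$ cannot be accepted in
non-deterministic space $o(n)$.

For the third statement, let $M$ be a deterministic machine which, on input
$0^\ell$, counts through all $\ell$-digit binary numbers in space
$S \in O(\ell)$ and then accepts. The word $w = w(M, 0^\ell, S)$ is accepted,
but not in fewer than $2^\ell$ steps, and $n = |w| + 2$ is in $O(\ell)$. So
$\bm{r}_w$ is non-trivial and, by \eqref{eq:length}, can be chosen of length
$O(\ell)$. By \eqref{eq:moved} and Proposition~\ref{prop:simulation}, every word
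that it moves has length at least $2^\ell / n$. Taking $\ell$ proportional to
$N$ proves the statement for $\T_4$. If the corresponding sequence over $\T_4'$
or $\T_4''$ moves a word, then $\bm{r}_w$ moves the decoded word, which is not
longer.
\end{proof}

We leave two questions open. We do not know whether a word problem that is
$\NSPACE(n)$-complete under linear reductions occurs for an automaton group of
derived length three. Nor do we know whether a solvable automaton group over
two letters can have a $\PSPACE$-complete word problem.

\section*{Summary of the contributions of this paper}
\begin{itemize}
\item There is a solvable automaton group of derived length three with a
$\PSPACE$-complete word problem, and the derived length cannot be lowered
(Proposition~\ref{prop:three}).
\item There is a solvable automaton group of derived length at most four whose
word problem is $\NSPACE(n)$-complete under linear reductions and whose
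compressed word problem is $\EXPSPACE$-complete
(Proposition~\ref{prop:linear}).
\item The same completeness results hold for a solvable automaton group over
three letters and for an automaton group over two letters
(Proposition~\ref{prop:alphabet}).
\item For automaton groups, the linear space bound for the word problem is
optimal up to a constant factor, and the exponential bound on the length of a
shortest moved word is optimal up to a constant factor in the exponent
(Proposition~\ref{prop:consequences}).
\end{itemize}

\end{document}
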